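\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}

\title{Strata of Compactified Jacobians in the Non Relatively Prime Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the strata of the compactified Jacobian of the curve $(t^{dn},t^{dm}+\lambda t^{dm+s}+\ldots)$ in terms of $d$ periodic lattice paths and their overlaps. We use this description to prove the conjecture of Gorsky, Mazin and Oblomkov on the Euler characteristics of the strata. We also show that every affine variety defined over $\mathbb{Q}$ occurs as a stratum, up to products with affine spaces and general linear groups, and that the Euler characteristic of a stratum is not a topological invariant of a plane branch.
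\end{abstract}

\maketitle

\section{Introduction}

The compactified Jacobian $\overline{JC}$ of a complex plane branch $C$ parametrizes rank one torsion free modules over its local ring $\CO_C=\C[[x(t),y(t)]]$. Such a module can be embedded in $\C((t))$, and the orders of its nonzero elements then form a subset $\Delta\subset\Z$. The modules with a given $\Delta$ form a variety $J_\Delta$, and the \emph{strata} $J_\Delta$ with $\min\Delta=0$ give a partition of $\overline{JC}$.

Let $\gcd(n,m)=\gcd(d,s)=1$, $d>1$, $N=dn$ and $M=dm$. We will mostly work with the curves
\begin{equation}\label{curve}
x=t^{N},\qquad y=t^{M}+\lambda t^{M+s}+(\text{higher order terms}),\qquad \lambda\neq 0.
\end{equation}
The following facts about the strata are known.
\begin{itemize}
\item[(a)] For curves with one Puiseux pair the strata are affine spaces, labeled by rational Dyck paths \cite{LS,P,GM}. Piontkowski \cite{P} also found affine pavings for three families of curves of multiplicities $4$ and $6$.
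\item[(b)] For $s=1$, Gorsky, Mazin and Oblomkov \cite{GMO} proved that every stratum is either empty or an affine space. Deng and Su \cite{DS} treated the Hilbert schemes of the same curves.
\item[(c)] For $s>1$ this fails. Cherednik and Philipp \cite{CP} computed many examples, among them $\C^*\times\BA^k$ and unions of two affine spaces. Cherednik has suggested that all strata can be built from affine spaces by unions and differences, see \cite{Ch}.
\item[(d)] Sums over the strata behave well for all branches. Kivinen and Tsai \cite{KT} counted the points of $\overline{JC}$ over finite fields. Oblomkov \cite{O1,O2} recently showed that the sum of the classes $[J_\Delta]$ over all $\Delta$ with $\min\Delta=0$ and a given number of gaps is a polynomial in $[\BA^1]$, determined by the topological type of $C$.
\end{itemize}

Our aim is to understand the individual strata for all $s$. We call $\Delta\subset \Z$ an \emph{$(N,M)$-invariant subset} if it is bounded below, contains all sufficiently large integers, and contains $\Delta+N$ and $\Delta+M$. The $N$ elements of $\Delta\setminus(\Delta+N)$ are its \emph{generators}. Following \cite{GMO}, we call $\Delta$ \emph{$s$-admissible} if every residue class modulo $d$ contains a generator $a$ with $a+M+s\in\Delta$. In the language of \cite{GMO}, this says that $s$ is not suspicious. Our main result proves \cite[Conjecture 1.10]{GMO} in a stronger form.

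\begin{theorem}\label{main}
Let $C$ be given by \eqref{curve}, and let $\Delta$ be an $(N,M)$-invariant subset.
\begin{itemize}
\item[(a)] If $\Delta$ is $s$-admissible, then $J_\Delta$ is nonempty and contractible. In particular, $\chi(J_\Delta)=1$.
\item[(b)] If $\Delta$ is not $s$-admissible, then $\chi(J_\Delta)=0$.
\end{itemize}
\end{theorem}

In Section \ref{sec-hilb} we deduce that the Euler characteristics of the punctual Hilbert schemes of $C$ count $s$-admissible subsets of its semigroup.

In view of (c) and (d), one might expect Theorem \ref{main} to hold because the strata are simple varieties. The opposite is true. All varieties in this paper are reduced and possibly reducible, and we write $X\approx X'$ if $X\times\BA^a\cong X'\times\BA^b$ for some $a$ and $b$.

\begin{theorem}\label{universal}
Let $Y$ be a complex affine variety defined by equations with integer coefficients. There exist $n,m,d,s$, an $(N,M)$-invariant subset $\Delta$ and a product $\mathbf{G}$ of general linear groups such that
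$$
J_\Delta\approx Y\times \mathbf{G}
$$
for every curve \eqref{curve} with these parameters.
\end{theorem}

\begin{corollary}\label{consequences}
The following statements hold for the curves \eqref{curve}:
\begin{itemize}
\item[(a)] The class $[J_\Delta]$ need not be a polynomial in $[\BA^1]$. In particular, $J_\Delta$ cannot always be obtained by adding and subtracting affine spaces.
\item[(b)] Every singularity of a variety defined over $\mathbb{Q}$ appears on some $J_\Delta$, up to a smooth factor.
\item[(c)] It is NP-hard to decide whether $J_\Delta$ is nonempty.
\end{itemize}
\end{corollary}

Part (b) is an instance of ``Murphy's law'' \cite{V}. Our last result shows that the parametrization \eqref{curve}, for which the conjecture was stated, cannot be replaced by an arbitrary one with two Puiseux pairs.

\begin{theorem}\label{jump}
Let $n=5002$ and $m=5007$. Consider the equisingular family of curves
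$$
x=t^{2n},\qquad y=t^{2m}+\varepsilon t^{2m+2}+t^{2m+5}.
$$
There is a $(2n,2m)$-invariant subset $\Delta$, which is not $5$-admissible, such that $\chi(J_\Delta)=0$ for $\varepsilon=0$ and $\chi(J_\Delta)=1$ for $\varepsilon\neq0$.
\end{theorem}

Thus neither the polynomiality nor the topological invariance in (d) holds stratum by stratum. We do not know a formula for $\chi(J_\Delta)$ for general branches.

The proofs are based on an idea of Gorsky, Mazin and Vazirani \cite{GMV}. They split an $(N,M)$-invariant subset into $d$ periodic lattice paths, slide the residue classes against each other, and record in a graph which paths meet. We keep track of the connected components of the overlaps of these paths. Each component carries a variable and each pair of paths carries an equation, and the resulting system determines $J_\Delta$ up to $\approx$. Sliding the residue classes becomes a torus action on the solutions, which proves Theorem \ref{main}. Gluing paths with prescribed overlaps proves Theorems \ref{universal} and \ref{jump}.

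The other ingredients have the following origins. Solving the equations of an affine Springer fiber one degree at a time is the method of Goresky, Kottwitz and MacPherson \cite{GKM}, and the centralizer of the leading term was used for this purpose by Tsai \cite{T}. It was observed in \cite{GMO} that suspicious numbers are responsible for the nonlinear equations. In Section \ref{sec-config} we use the von Staudt constructions, as in Mn\"ev's universality theorem \cite{Mn}.

\section{Relatively prime case}

Let $n$ and $m$ be relatively prime positive integers.

\begin{definition}
An \emph{$(n,m)$-periodic path} is a weakly increasing function $f:\Z\to\Z$ such that $f(r+n)=f(r)+m$.
\end{definition}

We picture $f$ as the boundary of the set of boxes $(r,v)$ with $v\le f(r)$. The ranks $rm-vn$ of these boxes form an $(n,m)$-invariant subset, and each such subset comes from exactly one path. Up to a change of coordinates, these are the periodic paths of \cite{GMV}.

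Divide the circle $\mathbb{R}/n\Z$ into $n$ \emph{vertices} $r\in\Z/n\Z$ and $n$ open \emph{edges}. We refer to the interval $(r,r+1)$ as the edge $r$.

\begin{definition}
The \emph{overlap} $O(f,f')\subset\mathbb{R}/n\Z$ of two periodic paths is the union of the vertices $r$ with $f(r)\le f'(r)$ and the edges $r$ with $f(r)\le f'(r+1)$.
\end{definition}

If a vertex lies in the overlap, then so do both adjacent edges. Hence the overlap is either the whole circle or a disjoint union of open arcs. It is empty exactly when $f'$ runs below $f$ without touching it.

\begin{example}\label{ex-paths}
Let $(n,m)=(2,3)$, and record a path by the pair $(f(0),f(1))$. Take $f_0=(0,1)$, $f_1=(-1,0)$ and $f_2=(-3,-1)$. The overlaps $O(f_0,f_1)$ and $O(f_1,f_2)$ contain both edges and no vertices, so each has two components. The overlap $O(f_0,f_2)$ is empty.
\end{example}

We will need a way to construct paths with given overlaps. Fix $e\geq1$ and two increasing sequences of integers with $R_{h+e}=R_h+n$ and $T_{h+e}=T_h+m$ for all $h\in\Z$. Choose \emph{corners}
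$$
(u_h,v_h)\in\Z^2,\qquad R_{h-1}<u_h\le R_h,\qquad T_{h-1}<v_h\le T_h,
$$
with $(u_{h+e},v_{h+e})=(u_h+n,v_h+m)$. They define a periodic path by $f(r)=v_h$ for $u_h\le r<u_{h+1}$. Let $f'$ be defined in the same way by corners $(u'_h,v'_h)$. We call $h\in\Z/e\Z$ \emph{positive} if $u'_h\le u_h$ and $v'_h\ge v_h$, and \emph{negative} if $u'_h>u_h$ and $v'_h<v_h$.

\begin{lemma}\label{corners}
Suppose that every $h$ is either positive or negative. Then the components of $O(f,f')$ correspond to the maximal runs of cyclically consecutive positive $h$. For positive $h$, the edge $R_h$ lies in the component corresponding to the run of $h$.
\end{lemma}

\begin{proof}
On the segment $[R_{h-1},R_h]$ each of the two functions has exactly one jump, and both $v_h$ and $v'_h$ exceed both $v_{h-1}$ and $v'_{h-1}$. Comparing the values, we find that the part of $O(f,f')$ in this segment is
$$
[R_{h-1},R_h],\qquad [R_{h-1},u_h),\qquad (u'_h-1,R_h]\qquad\text{or}\qquad\emptyset
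$$
when the signs of $(h-1,h)$ are $(+,+)$, $(+,-)$, $(-,+)$ or $(-,-)$, respectively. In the last case we use that $r+1\ge u'_h$ implies $r\ge u_h$. The lemma follows.
\end{proof}

\section{Non-relatively prime case}

In Sections \ref{sec-residue}--\ref{sec-marked} we allow a wider class of curves than \eqref{curve}. We assume that $x=t^N$ and
$$
y=t^M(1+y_1t+y_2t^2+\ldots),
$$
where $y_s=\lambda\ne0$, and $y_k=0$ for all $k<s$ not divisible by $d$. We fix an $(N,M)$-invariant subset $\Delta$.

\subsection{Residue classes}\label{sec-residue}

For each $j\in\Z$ the set $\{u: j+du\in\Delta\}$ is $(n,m)$-invariant. Its periodic path is
$$
f_j(r)=\max\{v\ :\ j+rM-vN\in\Delta\},
$$
and the generators of $\Delta$ congruent to $j$ modulo $d$ are the numbers $j+rM-f_j(r)N$. If $\alpha m-\gamma n=1$, then $d=\alpha M-\gamma N$, and so
\begin{equation}\label{shift}
f_{j+d}(r)=f_j(r+\alpha)-\gamma.
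\end{equation}
The paths $f_j$ for $d$ consecutive values of $j$ can be chosen arbitrarily, and they determine $\Delta$. For $i<j$ we write $O_{ij}=O(f_i,f_j)$. For the generator $a=i+rM-f_i(r)N$ and $k=j-i$, the definitions give
\begin{equation}\label{dictionary}
\begin{aligned}
a+k\in\Delta\quad&\Longleftrightarrow\quad\text{the vertex $r$ lies in }O_{ij},\\
a+M+k\in\Delta\quad&\Longleftrightarrow\quad\text{the edge $r$ lies in }O_{ij}.
\end{aligned}
\end{equation}

\begin{lemma}\label{admissible}
\begin{itemize}
\item[(a)] The subset $\Delta$ is $s$-admissible if and only if $O_{j,j+s}\neq\emptyset$ for all $j$.
\item[(b)] Let $a_{\max}$ be the largest generator. Then $a_{\max}+k\in\Delta$ for all $k\ge0$. In particular, $O_{j,j+s}\neq\emptyset$ for $j\equiv a_{\max}\pmod d$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{dictionary}. For (b), note that $a_{\max}+k$ is at least as large as the generator in its class modulo $N$.
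\end{proof}

\begin{example}\label{ex-subset}
Let $(N,M)=(6,9)$. The paths of Example \ref{ex-paths} correspond to the subset with generators $0,3,7,10,17,20$, which also appears in \cite{GMO}. By \eqref{shift} we have $f_3=(0,2)$ and $f_4=(-1,1)$, so each of $O_{23}$, $O_{13}$ and $O_{24}$ is the whole circle. This subset is $1$-admissible. It is not $2$-admissible, because $O_{02}=\emptyset$.
\end{example}

\subsection{From modules to operators}

Instead of varying the module, we will fix it and vary the operator $y$. Let $A$ be the algebra of $\C((x))$-linear operators on $\C((t))$. An $N$-periodic function $\phi:\Z\to\C$ and an integer $k$ define an operator
$$
[\phi]_k:\ t^a\mapsto\phi(a)t^{a+k}.
$$
Let $A_k$ be the space of these operators. Every element of $A$ is a unique series of such terms, with $k$ bounded below. We write $A_{>k}$ for the space of series with all terms of degree greater than $k$.

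The commutator of $[\phi]_k$ with $t^M$ is given by the function $\phi(a+M)-\phi(a)$. The orbits of $a\mapsto a+M$ on $\Z/N\Z$ are the classes modulo $d$. Therefore the functions obtained in this way are exactly those with zero sum over each class modulo $d$. We call them \emph{balanced}.

Let $L_\Delta$ be the closed span of the monomials $t^a$ with $a\in\Delta$, and let $\fp\subset A$ be the subalgebra preserving $L_\Delta$. An operator lies in $\fp$ if and only if all its terms do. Moreover, $[\phi]_k\in\fp$ if and only if $\phi(a)=0$ for all generators $a$ with $a+k\notin\Delta$. Fix $D\geq s$ such that $A_{>D}\subset\fp$. For $0\le k\le D$, the unipotent group
$$
G=(1+A_{>0})/(1+A_{>D})
$$
acts by conjugation on the affine space $\CY_k=(t^M+A_{>M})/A_{>M+k}$. We write the points of $\CY_k$ as
$$
X=t^M+[X_1]_{M+1}+\ldots+[X_k]_{M+k}.
$$

\begin{definition}
Let $\Omega_k\subset\CY_k$ be the $G$-orbit of $y$, and let $Z_k=\Omega_k\cap\fp$.
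\end{definition}

We use three standard facts about a complex unipotent group $G$. Its orbits in affine varieties are closed, its closed subgroups $H$ are affine spaces, and the maps $G\to G/H$ have regular sections.

\begin{proposition}\label{truncation}
One has $J_\Delta\approx Z_s$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the Schubert cell of all $\C[[x]]$-submodules $L\subset\C((t))$ with the set of orders $\Delta$. For each generator $a$, such an $L$ contains a unique element $t^a+\sum_{l>a,\,l\notin\Delta}c_{a,l}t^l$. The $c_{a,l}$ are coordinates on $\Sigma$, and $J_\Delta\subset\Sigma$ is given by the condition $yL\subset L$. Let $g_L\in 1+A_{>0}$ send each $t^a$ to this element, so that $g_LL_\Delta=L$. If $P\subset G$ is the stabilizer of $L_\Delta$, then $(L,h)\mapsto g_Lh$ is an isomorphism $\Sigma\times P\to G$. The module $gL_\Delta$ is $y$-invariant if and only if $g^{-1}yg\in\fp$. Hence
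$$
J_\Delta\times P\ \cong\ \{g\in G: g^{-1}yg\in Z_D\}\ \cong\ Z_D\times G_y,
$$
where $G_y$ is the stabilizer of $y\in\CY_D$. So $J_\Delta\approx Z_D$, and it remains to prove that $Z_k\approx Z_{k-1}$ for $s<k\le D$.

The action of $G$ on $\CY_k$ commutes with the translations by $A_{M+k}$. It follows that
$$
H_k=\{\xi\in A_{M+k}: y+\xi\in\Omega_k\}
$$
is a closed subgroup of $A_{M+k}$, hence a linear subspace, and that the fibers of $\Omega_k\to\Omega_{k-1}$ are cosets of $H_k$. This map has a regular section, because $G\to\Omega_{k-1}$ has one. We claim that
\begin{equation}\label{transversal}
H_k+(\fp\cap A_{M+k})=A_{M+k}.
\end{equation}
Given this, we can correct the section by a regular map to $H_k$ so that its last term lies in $\fp$. We then get $Z_k\cong Z_{k-1}\times(H_k\cap\fp)$, as required.

Conjugating $y$ by $1+[\phi]_k$, we see that $H_k$ contains all balanced functions. Next, suppose that $\phi$ is $d$-periodic. Then $1+[\phi]_{k-s}$ commutes with $t^d$, and hence with all terms of $y$ of degree less than $M+s$. Conjugating by it, we see that $H_k$ contains the function $\lambda(\phi(a+s)-\phi(a))$. Since $\gcd(d,s)=1$, every $d$-periodic function with zero sum has this form. Therefore $H_k$ contains the hyperplane of all functions with zero sum over $\Z/N\Z$. By Lemma \ref{admissible}(b), the space $\fp\cap A_{M+k}$ contains the indicator function of $a_{\max}+N\Z$, which is not in this hyperplane. This proves \eqref{transversal}.
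\end{proof}

\subsection{Marked edges}\label{sec-marked}

For $X\in\CY_s$ and $i<j\le i+s$, set
$$
X_{ij}(r)=X_{j-i}(i+rM),\qquad r\in\Z/n\Z.
$$
Note that $X_{i+d,j+d}(r)=X_{ij}(r+\alpha)$. Fix a \emph{window} of $d$ consecutive integers, and call a pair $(i,j)$ \emph{basic} if $i$ lies in the window and $i<j\le i+s$. The functions $X_{ij}(r)$ for basic pairs are coordinates on $\CY_s$. By \eqref{dictionary},
\begin{equation}\label{support}
X\in\fp\quad\Longleftrightarrow\quad\text{each $X_{ij}$ is supported on the edges of $O_{ij}$.}
\end{equation}

One coordinate for each component is in fact enough. For every basic pair, \emph{mark} one edge in each component of $O_{ij}$. Let $\CS\subset\CY_s$ be the subspace where each $X_{ij}$ is supported on the marked edges, and let $Z^\circ=\Omega_s\cap\CS$.

\begin{lemma}\label{slice}
One has $J_\Delta\approx Z^\circ$.
\end{lemma}

\begin{proof}
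For $1\le k\le s$ let $V_k$ be the space of $N$-periodic functions $\phi$ with the following property. For each $i$ in the window, the function $r\mapsto\phi(i+rM)$ is supported on the vertices of $O_{i,i+k}$, and it vanishes at $r=0$ if this overlap is the whole circle. By \eqref{dictionary}, $[\phi]_k\in\fp$ for $\phi\in V_k$.

An open arc has one vertex fewer than it has edges, and the same holds for the circle with the vertex $0$ removed. Hence $\phi\mapsto\phi(a+M)-\phi(a)$ maps $V_k$ isomorphically onto the space of functions on the edges of the overlaps $O_{i,i+k}$ with zero sum over each component. This space is complementary to the space of functions supported on the marked edges. Now consider the map
$$
V_1\times\ldots\times V_s\times\CS\to\CY_s\cap\fp,\qquad(\phi_1,\ldots,\phi_s,X)\mapsto hXh^{-1},\qquad h=1+\sum_k[\phi_k]_k.
$$
Its component of degree $M+k$ equals $X_k(a)+\phi_k(a+M)-\phi_k(a)$ plus a polynomial in the values of $X_l$ and $\phi_l$ for $l<k$. So this map is an isomorphism. The preimage of $Z_s$ is $V_1\times\ldots\times V_s\times Z^\circ$, and we conclude by Proposition \ref{truncation}.
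\end{proof}

\subsection{Equations}

In the rest of this section, and in Section \ref{sec-gluing}, the curve is given by \eqref{curve}. For $i<j\le i+s$ define
\begin{equation}\label{mu}
\mu_{ij}=\sum_{p\ge1}\ \ \sum_{i=i_0<\ldots<i_p=j}\ \ \sum_{0\le r_1<\ldots<r_p<n}X_{i_0i_1}(r_1)X_{i_1i_2}(r_2)\cdots X_{i_{p-1}i_p}(r_p).
\end{equation}
This is the coefficient of $t^{j+nM}$ in $X^n(t^i)$. Its linear part is $\sum_rX_{ij}(r)$, and its other terms only involve pairs $(i',j')$ with $j'-i'<j-i$.

\begin{proposition}\label{equations}
The orbit $\Omega_s\subset\CY_s$ is given by the following equations, one for each basic pair:
\begin{equation}\label{system}
\mu_{ij}=0\quad\text{if }j-i<s,\qquad\qquad\mu_{ij}=n\lambda\quad\text{if }j-i=s.
\end{equation}
\end{proposition}

\begin{proof}
Consider the condition
\begin{equation}\label{power}
x^{-m}X^n\equiv1+n\lambda t^s\pmod{A_{>s}}.
\end{equation}
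It holds for $X=y$, and it is $G$-invariant because $x$ is central in $A$. So it holds on $\Omega_s$. Conversely, suppose that $X$ satisfies \eqref{power} and that $X\equiv y+[\phi]_{M+k}$ modulo $A_{>M+k}$, where $1\le k\le s$. The term of degree $k$ in $x^{-m}(X^n-y^n)$ is given by the function $\sum_{r=0}^{n-1}\phi(a+rM)$. It must vanish, so $\phi$ is balanced and can be removed by a conjugation. By induction on $k$, we get $X\in\Omega_s$.

Condition \eqref{power} says that \eqref{system} holds for all $i\in\Z$. Suppose that $x^{-m}X^n\equiv1+[\psi]_k$ modulo $A_{>k}$. Since $X^n$ commutes with $X$, the operator $[\psi]_k$ commutes with $t^M$, so $\psi(i)=\mu_{i,i+k}$ is $d$-periodic. By induction on $k$, it is enough to impose \eqref{system} for the basic pairs.
\end{proof}

\begin{example}\label{ex-torus}
We continue Example \ref{ex-subset} with the curve $(t^6,t^9+\lambda t^{11})$ and the window $\{0,1,2\}$. The equations $\mu_{01}=\mu_{12}=0$ give $X_{01}(0)=-X_{01}(1)=v$ and $X_{12}(1)=-X_{12}(0)=w$. The equations for the pairs $(2,3)$, $(1,3)$ and $(2,4)$ determine their marked coordinates. What remains is $\mu_{02}=vw=2\lambda$, so $J_\Delta\approx\C^*$.
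\end{example}

\subsection{Sliding the residue classes}

In Example \ref{ex-torus} the Euler characteristic vanishes because one can rescale $v$ and $w$ in opposite directions. To find such an action in general, we slide the classes of $a_{\max}+s,\ a_{\max}+2s,\ldots,\ a_{\max}+ds$ down by $s,2s,\ldots,ds$, so that all of them land in one residue class. We then measure the degrees of the coordinates after this shift.

\begin{lemma}\label{theta}
There is a function $\theta:\Z\to\Z$ with the following properties:
\begin{enumerate}
\item $\theta(j+d)=\theta(j)+1$ for all $j$;
\item $\theta(j+s)=\theta(j)$ if $j\not\equiv a_{\max}\pmod d$;
\item $\theta(i)\neq\theta(j)$ if $0<j-i<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every integer can be uniquely written as $j=a_{\max}+ps+ud$ with $1\le p\le d$ and $u\in\Z$. Set $\theta(j)=u$. Property (1) is clear, and (2) holds because $p<d$ for such $j$. If $\theta(i)=\theta(j)$, then $s$ divides $j-i$, which gives (3).
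\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be the set of $j$ in the window such that $O_{j,j+s}=\emptyset$. Write
$$
\mu_{j,j+s}=\sum_rX_{j,j+s}(r)+F_j,
$$
where $F_j$ is a polynomial on $\CY_{s-1}$ without constant term. The coordinates $X_{j,j+s}(r)$ appear in no other equation of \eqref{system}. By \eqref{support}, they vanish on $Z_s$ if $j\in B$. If $j\notin B$, then the equation $\mu_{j,j+s}=n\lambda$ expresses one of them through the remaining coordinates. By Propositions \ref{truncation} and \ref{equations} we get $J_\Delta\approx W$, where
$$
W=\{X\in\CY_{s-1}\cap\fp\ :\ \mu_{ij}=0\ \text{for}\ j-i<s,\quad F_j=n\lambda\ \text{for}\ j\in B\}.
$$
In particular, $J_\Delta$ and $W$ are homotopy equivalent.

Suppose that $\Delta$ is $s$-admissible, so that $B=\emptyset$ by Lemma \ref{admissible}(a). Give $X_{ij}(r)$ the positive weight $j-i$. By \eqref{mu}, all equations of $W$ are homogeneous of positive weight. Hence $W$ contains the origin and contracts to it. This proves (a).

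Suppose now that $B\neq\emptyset$. Let $\C^*$ act on $\CY_{s-1}\cap\fp$ so that $X_{ij}(r)$ has weight $\theta(j)-\theta(i)$. By property (1), these weights are compatible with the relation $X_{i+d,j+d}(r)=X_{ij}(r+\alpha)$. By \eqref{mu}, the polynomial $\mu_{ij}$ has weight $\theta(j)-\theta(i)$, and $F_j$ has weight $\theta(j+s)-\theta(j)$. For $j\in B$ the latter weight is zero, by Lemma \ref{admissible}(b) and property (2). So the action preserves $W$. By property (3), its only fixed point in $\CY_{s-1}\cap\fp$ is the origin. The origin is not in $W$, since $F_j$ vanishes there and $\lambda\ne0$. Therefore
$$
\chi(J_\Delta)=\chi(W)=\chi\big(W^{\C^*}\big)=0.\qedhere
$$
\end{proof}

\section{Gluing paths with prescribed overlaps}\label{sec-gluing}

In this section we prove Theorem \ref{universal}. We first realize certain systems of bilinear equations as strata, and then encode an arbitrary variety by such a system.

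\subsection{Three layers of paths}

We order $\Z^3$ coordinatewise.

\begin{definition}
Let $p_1,\ldots,p_k,q_1,\ldots,q_k\in\Z^3$ be such that $q_i\le p_i$ for all $i$. Let $W(p,q)$ be the variety of tuples of vectors $\bv_1,\ldots,\bv_k\in\C^3$ and covectors $\bw_1,\ldots,\bw_k$ such that
$$
\bw_i(\bv_i)=1\ \text{ for all }i,\qquad\qquad\bw_j(\bv_i)=0\ \text{ whenever }j<i\text{ and }q_j\le p_i.
$$
\end{definition}

\begin{proposition}\label{layers}
Suppose that $k$ is not divisible by $3$. Then there exist $n,m,d,s$ and $\Delta$ such that $J_\Delta\approx W(p,q)$ for every curve \eqref{curve} with these parameters.
\end{proposition}

\begin{proof}
Let $s=k+3$ and $d=2k+3$, so that $\gcd(d,s)=\gcd(k,3)=1$. Split the window $\{1,\ldots,d\}$ into three layers
$$
\{1,\ldots,k\},\qquad\{k+1,k+2,k+3\},\qquad\{s+1,\ldots,s+k\}.
$$
After a translation, we can assume that all coordinates $p_i^h$ and $q_i^h$ $(h=1,2,3)$ are positive. Choose an integer $E>2\max p_i^h+2$. We assign four heights $\rho_1,\ldots,\rho_4\in[0,E-1]$ to each element of the window:
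$$
\begin{array}{c|cccc}
&\rho_1&\rho_2&\rho_3&\rho_4\\ \hline
i&2p_i^1+1&2p_i^2+1&2p_i^3+1&2p_i^3+1\\
k+1,\ k+2,\ k+3&E-1&0&E-1&0\\
s+j&2q_j^1&2q_j^2&2q_j^3&2q_j^3
\end{array}
$$
Let $n=8E-1$, $m=8E+1$, and $R_h=T_h=hE$ for $1\le h\le4$. For $1\le l\le d$, let $f_l$ be the periodic path with the four corners
$$
\big(hE-\rho_h(l),\ (h-1)E+1+\rho_h(l)\big),\qquad1\le h\le4.
$$
These paths define $\Delta$. Lemma \ref{corners} applies to any $l<l'$ in the window, and $h$ is positive if and only if $\rho_h(l)\le\rho_h(l')$. A subset of $\Z/4\Z$ which contains both or neither of $3$ and $4$ has at most one run. For $1\le i,j\le k$ and $c$ in the middle layer, we get the following:
\begin{enumerate}
\item The overlap of two paths in the same layer has at most one component.
\item $O_{ic}$ has two components, and we mark the edges $E$ and $3E$.
\item $O_{c,s+j}$ has two components, and we mark the edges $2E$ and $4E$.
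\item $O_{i,s+j}$ is empty if $q_j\le p_i$, and has one component otherwise.
\end{enumerate}
The other marked edges are arbitrary. Let us compute $Z^\circ$.

First consider the basic pairs $(l,l'+d)$ with $1\le l,l'\le d$. We can take $\alpha=4E$ and $\gamma=4E+1$ in \eqref{shift}. On the segment $[4E,n]$ the paths $f_1,\ldots,f_d$ take values in $(3E,4E]$, so
$$
f_{l'+d}(n)=f_{l'}(4E)+m-\gamma>7E>f_l(n).
$$
Hence $O_{l,l'+d}\neq\emptyset$. Taking these pairs in the order of increasing length, we can use each of their equations to eliminate one of their own coordinates. By \eqref{mu}, these coordinates do not appear in the equations of the pairs contained in the window. Since $s<d$, there are no other basic pairs. So, up to $\approx$, we only need the pairs contained in the window.

A pair within one layer has length less than $s$ and at most one coordinate. By induction on the length, its equation says that this coordinate vanishes. The pairs $(i,c)$ and $(c,s+j)$ also have length less than $s$, and their equations become
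$$
X_{ic}(3E)=-X_{ic}(E),\qquad X_{c,s+j}(4E)=-X_{c,s+j}(2E).
$$
Let $\bv_i$ have the three coordinates $X_{ic}(E)$, and let $\bw_j$ have the three coordinates $X_{c,s+j}(2E)/(n\lambda)$.

The pair $(i,s+j)$ is basic if and only if $j\le i$, and it has length $s$ if and only if $j=i$. The nonlinear terms of $\mu_{i,s+j}$ come from $(r_1,r_2)=(E,2E)$, $(E,4E)$ and $(3E,4E)$. They add up to $(1-1+1)\,n\lambda\,\bw_j(\bv_i)$. If $q_j\not\le p_i$, then the equation of this pair eliminates its only coordinate. If $q_j\le p_i$, then there is no such coordinate, and the equation reads $\bw_j(\bv_i)=\delta_{ij}$. Thus $Z^\circ\approx W(p,q)$, and Lemma \ref{slice} completes the proof.
\end{proof}

\subsection{Configurations of points and lines}\label{sec-config}

\begin{definition}
A \emph{configuration} consists of a finite set of points, a finite set of lines, an incidence relation between them, and a line $\nu(a)$ for each point $a$. A \emph{realization} assigns to them points and lines of $\mathbb{P}^2$, so that all the incidences hold and no point $a$ lies on $\nu(a)$. Additional incidences and coincidences are allowed.
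\end{definition}

The next lemma is classical. We give the proof to check that one forbidden line for each point is enough.

\begin{lemma}\label{staudt}
For $Y$ as in Theorem \ref{universal}, there is a configuration whose space of realizations is $PGL_3\times Y$. Over $\{1\}\times Y$, each point is spanned by a nowhere vanishing regular map $Y\to\C^3$, and each line is spanned by two such maps which are everywhere independent.
\end{lemma}

\begin{proof}
By adding variables for intermediate results, we can present $Y$ by equations of the forms $z_1=1$, $z_1+z_2=z_3$ and $z_1z_2=z_3$.

Start with a \emph{frame} of four lines. For each ordered triple of different lines of the frame, add a point incident to the first two, with the third one as $\nu$. This says that the four lines are distinct and no three are concurrent. The group $PGL_3$ acts simply transitively on such quadruples. So we can assume that they are the line at infinity and the lines $\xi=0$, $\eta=0$ and $\xi+\eta=1$ of the affine $(\xi,\eta)$-plane. For all further points, let $\nu$ be the line at infinity. Using the points of the frame at infinity, we can draw a horizontal, a vertical and an antidiagonal line through any affine point.

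For each variable $z$, add a point $(z,0)$ on the line $\eta=0$. The antidiagonal through it meets the line $\xi=0$ at $(0,z)$. Intersections of vertical and horizontal lines then give the points $(z_1,z_2)$ and $(1,z_2)$. The three kinds of equations are expressed by the following incidences, respectively:
\begin{itemize}
\item $(z_1,0)$ lies on the line $\xi+\eta=1$;
\item $(z_1,z_2)$ lies on the antidiagonal through $(z_3,0)$;
\item $(z_1,z_3)$ lies on the line through $(0,0)$ and $(1,z_2)$.
\end{itemize}
Every auxiliary point is the intersection of two lines which never coincide, and its coordinates are polynomial in the variables. Every line passes through two points of the configuration which never coincide. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Take the configuration of Lemma \ref{staudt}. Number its points by $a=1,2,\ldots$ and its lines by $b=1,2,\ldots$. We form an ordered list of $k$ indices. For each point $a$ in turn, we list an index $ab$ for every line $b$ incident to $a$, and then an index $a$. After that, we list two indices $b'$ and $b''$, in this order, for every line $b$. If $k$ is divisible by $3$, we first add to the configuration a line through two distinct points of the frame. This increases $k$ by $4$ and does not change the space of realizations.

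Let $K$ be an integer larger than all $a$ and $b$, and set
\begin{gather*}
p_{ab}=q_{ab}=(-a,b,-b),\qquad p_a=(-a,K,K),\qquad q_a=(-a,\nu(a),-\nu(a)),\\
p_{b'}=q_{b'}=p_{b''}=q_{b''}=(K,b,-b).
\end{gather*}
Let us find all $j$ preceding a given $i$ such that $q_j\le p_i$. For $i=ab$ there are none. For $i=a$ they are the indices $ab$. For $i=b'$ they are the indices $ab$, and the indices $a$ with $\nu(a)=b$. For $i=b''$ they are the same indices together with $b'$. So $W(p,q)$ is given by the equations
\begin{align*}
&\bw_{b'}(\bv_{b'})=\bw_{b''}(\bv_{b''})=1,&&\bw_{b'}(\bv_{b''})=0,\\
&\bw_a(\bv_a)=1,&&\bw_a(\bv_{b'})=\bw_a(\bv_{b''})=0\quad\text{for }b=\nu(a),\\
&\bw_{ab}(\bv_{ab})=1,&&\bw_{ab}(\bv_a)=\bw_{ab}(\bv_{b'})=\bw_{ab}(\bv_{b''})=0.
\end{align*}
By the first row, $\bv_{b'}$ and $\bv_{b''}$ span a plane $\Pi_b\subset\C^3$. By the second row, $\bv_a\notin\Pi_{\nu(a)}$. By the third row, $\bv_a\in\Pi_b$ whenever $a$ is incident to $b$. So we get a realization of the configuration.

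Conversely, to lift a realization to $W(p,q)$, one chooses a basis $\bv_{b'},\bv_{b''}$ in each $\Pi_b$, a nonzero vector $\bv_a$ for each point, and nonzero covectors $\bw_{ab}$ vanishing on $\Pi_b$. Then $\bw_a$ is determined, while $\bw_{b'}$, $\bw_{b''}$ and $\bv_{ab}$ range over affine subspaces of dimensions $1$, $2$ and $2$.

Fix a point $a_0$ of the frame. The group $GL_3$ acts on $W(p,q)$, and it acts simply transitively on the choices of the frame together with $\bv_{a_0}$. Hence $W(p,q)\cong GL_3\times W_0$, where $W_0$ lies over $Y$. By Lemma \ref{staudt}, each $\Pi_b$ has a regular basis over $Y$. The cross product of the two basis vectors vanishes nowhere, so by the Nullstellensatz they extend to a regular basis of $\C^3$. These bases, and the vectors spanning the points, trivialize all the choices above. Therefore $W_0$ is the product of $Y$, several copies of $GL_2$ and $GL_1$, and an affine space. It remains to apply Proposition \ref{layers}.
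\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
For (a), let $Y$ be the curve $z_2^2=z_1^3-z_1$. Its Hodge--Deligne polynomial is $uv-u-v$, and that of $\mathbf{G}$ is a nonzero polynomial in $uv$. So the Hodge--Deligne polynomial of $J_\Delta$ is not a polynomial in $uv$. Part (b) holds because $\mathbf{G}$ is smooth. For (c), the satisfiability of a Boolean formula is equivalent to the solvability of a system of equations of the three forms in Lemma \ref{staudt}, of linear size. Our construction produces $n,m,d,s$ and the generators of $\Delta$ from this system in polynomial time.
\end{proof}

\section{Example: an intermediate term}

In this section we prove Theorem \ref{jump}. We made no attempt to minimize $n$ and $m$. Here $d=2$, $s=5$, $y_2=\varepsilon$ and $y_5=1$. We use the window $\{0,1\}$, and we take $\alpha=2001$ and $\gamma=2003$. Consider the following heights $\rho_h(j)$:
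$$
\begin{array}{c|ccccc}
j\,\backslash\,h&0&1&2&3&4\\ \hline
0&6&9&4&8&2\\
1&0&3&7&1&5\\
2&4&8&2&6&9\\
3&7&1&5&0&3\\
4&2&6&9&4&8\\
5&5&0&3&7&1\\
6&9&4&8&2&6
\end{array}
$$
Note that $\rho_h(j+2)=\rho_{h+2}(j)$, with $h$ taken modulo $5$. For $j=0,1$, let $f_j$ be the periodic path with the five corners
\begin{equation}\label{five}
\big(1000h-20\rho_h(j),\ 1000h+20\rho_h(j)\big),\qquad0\le h\le4.
\end{equation}
These two paths define $\Delta$. By \eqref{shift}, the corners of $f_{j+2}$ are those of $f_j$ translated by $-(2001,2003)$. It follows that for $2\le j\le6$ the corners of $f_j$ differ from \eqref{five} by at most $6$ in each coordinate. So Lemma \ref{corners} applies, with $R_h=T_h=1000h+500$ for $0\le h\le4$, and $h$ is positive for a pair $i<j$ if and only if $\rho_h(i)<\rho_h(j)$. The table gives the following:
\begin{enumerate}
\item $O_{05}$ is empty, and the overlaps of all other basic pairs are not.
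\item $O_{12}$ and $O_{14}$ are connected, and $O_{01}$ has two components.
\item $O_{02}$ and $O_{13}$ are connected. We mark the edges $R_4=4500$ and $R_0=500$, respectively.
\item $O_{03}$ has two components. We mark the edges $R_0=500$ and $R_2=2500$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{jump}]
By (1), the subset $\Delta$ is not $5$-admissible, so $\chi(J_\Delta)=0$ for $\varepsilon=0$ by Theorem \ref{main}. Let $\varepsilon\neq0$. By Lemma \ref{slice}, it suffices to show that $Z^\circ$ is an affine space.

A point $X\in\CS$ lies in $\Omega_5$ if and only if $gX\equiv yg$ modulo $A_{>M+5}$ for some $g=\sum_{k\ge0}[g_k]_k$ with $g_0=1$. Explicitly, for $1\le k\le5$ we need
\begin{equation}\label{recursion}
g_k(a)-g_k(a+M)=\sum_{i=1}^k\big(X_i(a)\,g_{k-i}(a+M+i)-y_i\,g_{k-i}(a)\big).
\end{equation}
The operators $1+[\phi]_k$ with $k>0$ and $2$-periodic $\phi$ fix $y\in\CY_5$. Multiplying $g$ by them on the left, we can assume that $g_k(0)=g_k(1)=0$ for $k>0$. Then $g_k$ is uniquely determined by \eqref{recursion}, and it exists if and only if the right hand side is balanced. We go through these conditions in order.

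For $k=1$, property (2) shows that $X_1$ and $g_1$ vanish on odd numbers. On even numbers they are proportional to one free parameter $z'$.

For $k=2$, the product $X_1(a)g_1(a+M+1)$ vanishes by parity. So $X_2$ equals $n\varepsilon$ at $a_0=4500M$ and at $a_1=1+500M$, it vanishes elsewhere modulo $N$, and
\begin{equation}\label{g2}
g_2(a+M)-g_2(a)=\varepsilon-X_2(a).
\end{equation}

For $k=3$ and odd $a$, the right hand side of \eqref{recursion} is $X_3(a)$. So $X_3$ and $g_3$ vanish on odd numbers, again by (2). On even numbers we get one new free parameter $z=X_3(500M)$, and both functions are linear in $(z,z')$. Let $\psi$ be the coefficient of $z$ in $g_3$. Then the coefficient of $z$ in $X_3(a)$ is $\psi(a)-\psi(a+M)$, and for $0\le r<n$ we have
$$
\psi(rM)=\begin{cases}-1&\text{if }500<r\le2500,\\ 0&\text{otherwise.}\end{cases}
$$

For $k=4$, the terms with $i=1,3$ vanish by parity. The two conditions eliminate one coordinate of $X_{04}$ and one of $X_{15}$. The functions $X_4$ and $g_4$ do not depend on $z$.

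For $k=5$, the condition on odd numbers eliminates a coordinate of $X_{16}$. The condition on even numbers is affine linear in $z$, and the coefficient of $z$ is
$$
\sum_{a}\Big(X_2(a)\psi(a+M+2)+\big(\psi(a)-\psi(a+M)\big)g_2(a+M+3)-\varepsilon\psi(a)\Big),
$$
where $a$ runs over the even classes modulo $N$. By summation by parts and \eqref{g2}, the middle terms add up to $\sum_a\psi(a)\big(\varepsilon-X_2(a+3)\big)$. Since $2\equiv2001M\pmod N$, the coefficient equals
$$
n\varepsilon\big(\psi(a_0+M+2)-\psi(a_1-3)\big)=n\varepsilon\big(\psi(1500M)-\psi(3501M)\big)=-n\varepsilon\neq0.
$$
So the last condition eliminates $z$, and $Z^\circ$ is an affine space.
\end{proof}

\section{Relation to Hilbert schemes}\label{sec-hilb}

Let $\Gamma$ be the semigroup of $C$, and let $\Hilb^\ell(C,0)$ be the variety of ideals of colength $\ell$ in $\CO_C$. The problem of computing its Euler characteristic from invariant subsets was raised in \cite{GMO}. For $s=1$, see \cite{DS}.

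\begin{theorem}
Let $C$ be given by \eqref{curve}. Then $\chi(\Hilb^\ell(C,0))$ equals the number of $s$-admissible $(N,M)$-invariant subsets $\Delta\subset\Gamma$ with $|\Gamma\setminus\Delta|=\ell$.
\end{theorem}

\begin{proof}
The Hilbert scheme is the disjoint union of the varieties $I_\Delta=\{L\in J_\Delta:L\subset\CO_C\}$ over the invariant subsets $\Delta\subset\Gamma$ with $|\Gamma\setminus\Delta|=\ell$. By Theorem \ref{main}, it is enough to prove that $\chi(I_\Delta)=\chi(J_\Delta)$.

Let $c$ be the conductor of $\Gamma$, so that $t^c\C[[t]]\subset\CO_C$ and $c-1\notin\Gamma$. Since $C$ is Gorenstein, there is a form $\omega=t^{-c}(1+\ldots)\,dt$ such that $\CO_C$ is its own orthogonal complement under the pairing $\Res(fg\,\omega)$ on $\C((t))$, see \cite[Chapter IV]{S}. Consider the variety of pairs $(L,u)$ such that $L\in J_\Delta$, $u\in1+t\C[[t]]$ is taken modulo $t^c$, and $uL\subset\CO_C$. The map $(L,u)\mapsto(uL,u)$ identifies it with $I_\Delta\times\BA^{c-1}$.

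On the other hand, $uL\subset\CO_C$ is equivalent to the linear condition $u\in L^\perp$. Since $c-1\notin\Delta$, the spaces $L+t^c\C[[t]]$ and $L+t^{c-1}\C[[t]]$ are different. So are their orthogonal complements $L^\perp\cap\C[[t]]$ and $L^\perp\cap t\C[[t]]$. Hence every fiber of the projection $(L,u)\mapsto L$ is a nonempty affine space, and $\chi(I_\Delta)=\chi(J_\Delta)$.
\end{proof}

\end{document}
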